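# Bundling exponential goods is optimal: a proof by matching welfare

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannakopoulos proved that a single price for the full bundle maximizes revenue from an additive buyer with any number of i.i.d. exponential values. He also gave a closed-form revenue bound for unequal rates. We prove both results directly from the definitions, in under a page. Given any mechanism, we choose the bundle price that yields the same expected welfare. A one-line likelihood-ratio inequality and a telescoping sum show that this price leaves the buyer no more expected utility, so it earns the seller at least as much. The proof uses no duality, virtual values, conditioning on rays, or single-good theory.

## 1. The theorem

A seller offers $m\ge1$ goods to one buyer with additive values $x\in\mathbb R_+^m$. Write $|x|=x_1+\dots+x_m$.

As in [5], a *mechanism* consists of a measurable allocation rule $a:\mathbb R_+^m\to[0,1]^m$ and a measurable payment rule $p:\mathbb R_+^m\to\mathbb R_+$. The buyer's utility $u(x)=a(x)\cdot x-p(x)$ must satisfy, for all $x,y$,

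$$u(x)\ge0, \tag{IR}$$

$$u(y)-u(x)\ge a(x)\cdot(y-x). \tag{IC}$$

Condition (IC) says that a buyer with values $y$ does not gain by reporting $x$. Lotteries and infinite menus are allowed.

For random values $X$, the *revenue* is $\mathbb E\,p(X)$ and the *welfare* is $\mathbb E[a(X)\cdot X]$. Thus revenue equals welfare minus $\mathbb E\,u(X)$. Since $u(x)$ and $p(x)$ lie in $[0,|x|]$, all expectations below are finite.

Let $X_1,\dots,X_m$ be independent exponential variables with rates $\lambda_1,\dots,\lambda_m>0$. Put

$$w(x)=\sum_{j}\lambda_jx_j,\qquad W=w(X),\qquad B_m=\max_{b\ge0}\; b\,\Pr(W\ge b).$$

The variables $\lambda_jX_j$ are i.i.d. exponential with rate 1, so $B_m$ depends only on $m$. The maximum exists because $b\Pr(W\ge b)$ is continuous and tends to $0$ as $b\to\infty$.

**Theorem** (Giannakopoulos [5, Theorems 5–7]).

**(a)** If all rates are equal, a take-it-or-leave-it price for the full bundle maximizes revenue among all mechanisms.

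**(b)** For arbitrary rates, every mechanism has revenue at most
$$\frac{B_m}{m}\sum_{j=1}^m\frac1{\lambda_j}.$$

**(c)** The equation $\int_\gamma^\infty s^{m-1}e^{-s}\,ds=\gamma^me^{-\gamma}$ has a unique positive root $\gamma_m$, and
$$B_m=\frac{\gamma_m^{m+1}e^{-\gamma_m}}{(m-1)!}.$$
If all rates equal $\lambda$, the optimal bundle price is $\gamma_m/\lambda$.

**(d)** Let $\lambda_{\max}=\max_j\lambda_j$. The mechanism PROPORTIONAL offers, at price $\gamma_m/\lambda_{\max}$, the lottery that gives each good $j$ with probability $\lambda_j/\lambda_{\max}$. Its revenue is $B_m/\lambda_{\max}$.

In the notation of [5], $\gamma_m=\gamma_m^*$ and $(m-1)!\,B_m=G(m)$. Parts (a) and (b) are the substance of the theorem, and parts (c) and (d) are short evaluations.

## 2. Earlier proofs and what is new

**Duality.** Daskalakis, Deckelbaum and Tzamos [3] settled the case of two goods using optimal transport. The proof for all $m$ in [5] starts from the weak duality theorem of Giannakopoulos and Koutsoupias [6]. It constructs a vector field from incomplete gamma functions, checks its divergence, and integrates it in simplex coordinates. A second multidimensional integration shows that bundling attains the bound.

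**Rays.** The simplest earlier route I know is the ray method of Wilson [12] and Armstrong [1], developed for bundling by Haghpanah and Hartline [7]. For this problem it has three steps.

1. Change variables to show that $W$ is independent of the direction $X/W$.
2. Reveal the direction to the seller, which leaves a single-good problem on each ray.
3. Apply the theorem of Myerson [9] and Riley and Zeckhauser [11] that a posted price is optimal for one good. By independence, the best cutoff for $W$ is the same on every ray.

This is short to state because it invokes two theorems. Written out, it needs the Jacobian computation, the conditioning, and a proof of the single-good theorem. The standard proof of that theorem uses monotonicity of the allocation, the envelope formula, and an exchange of integrals.

Armstrong's integral form of the method combines the envelope formula with integration by parts along rays. It expresses revenue as a virtual surplus, which must then be analyzed and maximized pointwise. A recent decomposition of a different kind is due to Chen [2], who notes in his Remark 1 that i.i.d. exponential values violate one of its assumptions.

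**What is new.** The contribution is the proof of (a) and (b), which to my knowledge has not appeared before. The earlier proofs solve a relaxed or dual optimization problem. Ours compares the given mechanism with one threshold rule, chosen to have the same welfare. Its ingredients are:

- the intermediate value theorem;
- the fact that $e^{-cs}$ decreases in $s$ when $c>0$;
- a finite telescoping sum of (IC), followed by an explicit limit.

It takes no derivative and evaluates no integral. Its only change of variables is $x\mapsto tx$. It does not need the distribution of $W$, the independence of $W$ and $X/W$, or the value of the optimal price. The case $m=1$ is proved along with the others.

Two ideas are borrowed. Using (IC) between proportional value vectors comes from [1, 12], and Step 3 below is a discrete, one-sided form of their envelope argument. The inequality in Step 2 is the one behind the Neyman–Pearson lemma and its monotone-likelihood-ratio version [8, 10]. Similar single-crossing comparisons appear in security design [4]. No result from these works is assumed. The ray method remains more general, since it does not require a monotone likelihood ratio.

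## 3. Proof of (a) and (b)

For a first reading, take all $\lambda_j=1$. Then $W=|X|$, and the threshold $b$ below is a bundle price.

Fix a mechanism. We may assume its welfare is positive, since otherwise its revenue is zero.

**Step 1: match the welfare.** The function $b\mapsto\mathbb E\big[|X|\,\mathbf 1\{W\ge b\}\big]$ is continuous, because $W$ has no atoms. It falls from $\mathbb E|X|$ to $0$ as $b$ goes from $0$ to $\infty$. The welfare lies in $(0,\mathbb E|X|]$, so we can choose $b\ge0$ with

$$\mathbb E[a(X)\cdot X]=\mathbb E\big[|X|\,\mathbf 1\{W\ge b\}\big]. \tag{1}$$

Define
$$d(x)=a(x)\cdot x-|x|\,\mathbf 1\{w(x)\ge b\}.$$
Then $\mathbb E\,d(X)=0$. Since $0\le a(x)\cdot x\le|x|$, we have $d\ge0$ where $w<b$, and $d\le0$ where $w\ge b$.

**Step 2: shrink the values.** Let $0<t<1$. The density of $X$ is $f(x)=\lambda_1\cdots\lambda_m\,e^{-w(x)}$. Hence the density of $tX$ is

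$$t^{-m}f(x/t)=f(x)\,L(w(x)),\qquad\text{where } L(s)=t^{-m}e^{-(1/t-1)s}.$$

Since $L$ is decreasing, the signs of $d$ give $d(x)L(w(x))\ge d(x)L(b)$ for every $x$. Therefore

$$\mathbb E\,d(tX)=\mathbb E[d(X)L(W)]\ \ge\ L(b)\,\mathbb E\,d(X)=0.$$

After division by $t$, this reads

$$\mathbb E[a(tX)\cdot X]\ \ge\ \mathbb E\big[|X|\,\mathbf 1\{t\ge b/W\}\big]. \tag{2}$$

**Step 3: telescope.** For any integer $n\ge2$, (IR) and then (IC) give

$$u(X)\ \ge\ \sum_{k=1}^{n-1}\Big[u\big(\tfrac{k+1}{n}X\big)-u\big(\tfrac knX\big)\Big]\ \ge\ \frac1n\sum_{k=1}^{n-1}a\big(\tfrac knX\big)\cdot X.$$

Take expectations and apply (2) with $t=k/n$. When $W\ge b$, at least $n(1-b/W)-1$ of the numbers $\frac1n,\dots,\frac{n-1}n$ are at least $b/W$. Hence

$$\mathbb E\,u(X)\ \ge\ \mathbb E\Big[|X|\Big(1-\frac bW-\frac1n\Big)\mathbf 1\{W\ge b\}\Big].$$

Let $n\to\infty$ and subtract from (1):

$$\mathbb E\,p(X)\ \le\ b\;\mathbb E\Big[\frac{|X|}{W}\,\mathbf 1\{W\ge b\}\Big]. \tag{3}$$

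**Equal rates.** If all rates equal $\lambda$, then $W=\lambda|X|$, and the right side of (3) is $\frac b\lambda\Pr\big(|X|\ge\frac b\lambda\big)$. This is the revenue from offering the full bundle at price $b/\lambda$. So no mechanism earns more than the best bundle price, which proves (a).

**Arbitrary rates.** The $m$ numbers $\mathbb E\big[\frac{\lambda_jX_j}{W}\mathbf 1\{W\ge b\}\big]$ are equal, because the variables $\lambda_jX_j$ are i.i.d. Their sum is $\Pr(W\ge b)$, so each equals $\Pr(W\ge b)/m$. The right side of (3) is therefore

$$\frac{b\Pr(W\ge b)}{m}\sum_j\frac1{\lambda_j}\ \le\ \frac{B_m}{m}\sum_j\frac1{\lambda_j}.$$

This proves (b). ∎

**Remark.** For equal rates, the proof gives more than (a). Every mechanism with positive welfare can be replaced by a bundle price with exactly the same welfare and at least the same revenue.

## 4. The constants: proof of (c) and (d)

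As a sum of $m$ independent rate-1 exponentials, $W$ has density $s^{m-1}e^{-s}/(m-1)!$. Let $R(b)=b\Pr(W\ge b)$. For $b>0$, the substitution $s=b(1+r)$ gives

$$(m-1)!\,R'(b)=\int_b^\infty s^{m-1}e^{-s}\,ds-b^me^{-b}
=b^me^{-b}\left(\int_0^\infty(1+r)^{m-1}e^{-br}\,dr-1\right).$$

The last integral decreases continuously and strictly from $\infty$ to $0$ as $b$ ranges over $(0,\infty)$. So $R'$ has exactly one positive zero $\gamma_m$, and this is the unique maximizer of $R$. There $\Pr(W\ge\gamma_m)=\gamma_m^me^{-\gamma_m}/(m-1)!$, which gives the formula for $B_m$. With equal rates, the bundle price $b/\lambda$ earns $R(b)/\lambda$, so the best price is $\gamma_m/\lambda$. This proves (c).

The lottery in (d) is worth $W/\lambda_{\max}$ to the buyer. She buys it when $W\ge\gamma_m$, so the revenue is $R(\gamma_m)/\lambda_{\max}=B_m/\lambda_{\max}$. ∎

The approximation guarantees of [5] for exponential values follow at once. By (b) and (d), PROPORTIONAL is within a factor $\frac1m\sum_j\lambda_{\max}/\lambda_j$ of optimal. Selling each good $j$ separately at price $1/\lambda_j$ earns $e^{-1}\sum_j1/\lambda_j$, so it is within a factor $eB_m/m$. This factor is less than $e$, because $B_m<\mathbb EW=m$.

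## Appendix: the uniform bound

The remaining revenue bound in [5] is a separate result about uniform values. For completeness we prove it directly too. The intervals below are those of the dual solution in [5]. The simplification here is only that a direct average replaces the duality theorem, and linearity of expectation replaces the binomial computation.

**Proposition** ([5, Theorem 4]). If $X$ is uniform on $[0,1]^m$, every mechanism on $[0,1]^m$ has revenue at most
$$\frac{m(m^2+1)}{2(m+1)^2}.$$

*Proof.* Fix the coordinates $x_{-j}$ other than the $j$th, and suppress them from the notation. For $s<s'$, (IC) gives
$$(s'-s)\,a_j(s)\le u(s')-u(s)\le(s'-s)\,a_j(s').$$
So $a_j$ is nondecreasing in $s$, and Riemann sums give

$$u(1,x_{-j})-u(x)=\int_{x_j}^1a_j(s,x_{-j})\,ds\ \le\ 1-x_j. \tag{4}$$

Averaging the equality in (4) over $x$ yields $\mathbb E\,u(1,X_{-j})-\mathbb E\,u(X)=\mathbb E[X_ja_j(X)]$. Hence

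$$\mathbb E\,p(X)=\sum_j\mathbb E\,u(1,X_{-j})-(m+1)\,\mathbb E\,u(X). \tag{5}$$

Call a coordinate *large* if it exceeds $1/(m+1)$, and let $K$ be the number of large coordinates of $X$. Define

$$\ell_j=\frac{1+\#\{i\ne j: X_i\text{ is large}\}}{m+1},\qquad A_j=\{X_j>1-\ell_j\}.$$

The length $\ell_j$ depends only on $X_{-j}$. Average the inequality in (4) over $x_j\in(1-\ell_j,1]$, and then over $X_{-j}$:

$$\mathbb E\,u(1,X_{-j})\le\mathbb E\big[u(X)\,\mathbf 1_{A_j}/\ell_j\big]+\tfrac12\,\mathbb E\,\ell_j. \tag{6}$$

Since $\ell_j\le m/(m+1)$, the event $A_j$ forces $X_j$ to be large, and then $\ell_j=K/(m+1)$. At most $K$ of these events occur, so $\sum_j\mathbf 1_{A_j}/\ell_j\le m+1$. Sum (6) over $j$, and use (5) and $u\ge0$:

$$\mathbb E\,p(X)\le\frac12\sum_j\mathbb E\,\ell_j=\frac{m}{2(m+1)}\left(1+\frac{(m-1)m}{m+1}\right)=\frac{m(m^2+1)}{2(m+1)^2}.\qquad∎$$

## References

1. M. Armstrong. Multiproduct nonlinear pricing. *Econometrica* 64 (1996), 51–75.
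2. X. Chen. Optimally selling heterogeneous objects by quantity. arXiv:2610.36244, 2026.
3. C. Daskalakis, A. Deckelbaum and C. Tzamos. Mechanism design via optimal transport. *Proc. 14th ACM Conference on Electronic Commerce* (2013), 269–286.
4. P. DeMarzo, I. Kremer and A. Skrzypacz. Bidding with securities: auctions and security design. *American Economic Review* 95 (2005), 936–959.
5. Y. Giannakopoulos. Bounding the optimal revenue of selling multiple goods. *Theoretical Computer Science* 581 (2015), 83–96. arXiv:1404.2832.
6. Y. Giannakopoulos and E. Koutsoupias. Duality and optimality of auctions for uniform distributions. *SIAM Journal on Computing* 47 (2018), 121–165. arXiv:1404.2329.
7. N. Haghpanah and J. Hartline. When is pure bundling optimal? *Review of Economic Studies* 88 (2021), 1127–1156. See also their *Multi-dimensional virtual values and second-degree price discrimination*, arXiv:1404.1341.
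8. S. Karlin and H. Rubin. The theory of decision procedures for distributions with monotone likelihood ratio. *Annals of Mathematical Statistics* 27 (1956), 272–299.
9. R. Myerson. Optimal auction design. *Mathematics of Operations Research* 6 (1981), 58–73.
10. J. Neyman and E. S. Pearson. On the problem of the most efficient tests of statistical hypotheses. *Philosophical Transactions of the Royal Society A* 231 (1933), 289–337.
11. J. Riley and R. Zeckhauser. Optimal selling strategies: when to haggle, when to hold firm. *Quarterly Journal of Economics* 98 (1983), 267–289.
12. R. Wilson. *Nonlinear Pricing*. Oxford University Press, 1993.
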